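\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\algsetup{indent=2em}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Fast Roundtrip Distance Oracles with Optimal Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct distance oracles and emulators for the roundtrip metric of a
directed graph, with stretch $2k-1$ and size $O(kn^{1+1/k})$, in
$m\,n^{O(\log^2k/k)}\log(2W)$ expected time. Here the graph has $n$ vertices,
$m$ edges, and weights in $[1,W]$. The main tool is a hierarchy of covers whose
refinement is abandoned wherever it meets an early center of a random order.
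\end{abstract}

\section{Introduction}\label{sec:intro}

Distances in a directed graph cannot be compressed, since reachability alone may
require $\Omega(n^2)$ bits. A useful substitute, studied by Cowen and
Wagner~\cite{CW00}, is the \emph{roundtrip distance}
$\rho(u,v)=d(u,v)+d(v,u)$. It is a metric, so the compact representations of
finite metric spaces apply to it once the distance matrix is known. Computing
that matrix by Dijkstra's algorithm takes $O(mn+n^2\log n)$ time. The problem is
to obtain an optimal compact representation without paying for the matrix.

In undirected graphs, Mendel and Schwob~\cite{MS09} avoid the matrix when
sampling the partitions of Calinescu, Karloff and Rabani~\cite{CKR04}. They
take the centers in a random order, and abandon the search from a center
wherever an earlier center has already done its job. The $i$-th center then
affects a given vertex with probability at most $1/i$.%
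\footnote{The same count of records underlies Cohen's least-element lists~\cite{Cohen97}.}
Their rule does not apply verbatim to $\rho$, because a search from a center
sees only one half of each roundtrip. Indeed, the known fast decompositions of
$\rho$ are coarse: the fewer times they may duplicate the graph, the larger the
diameter of their clusters.

We prune the decomposition itself, in a way that resembles the rule of~\cite{MS09}. We begin with a very coarse
cover, and repeatedly cover each cluster by clusters with half the diameter
bound. A cluster is abandoned as soon as it contains an early center of a random
order, where the meaning of ``early'' is relaxed as the diameter shrinks. A
cluster that avoids the first $i$ centers is unlikely to have many more than
$n/i$ vertices, and this makes it cheap to refine. The clusters that survive to
the end are small enough to be solved exactly. The outcome is the following
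theorem.

Throughout the paper, $G=(X,E,\omega)$ is a strongly connected directed graph
with $n$ vertices, $m$ edges and weights in $[1,W]$. Logarithms are to base~$2$,
and $k$ is an integer with $2\le k\le\log n$. We put
\[
\lambda=\lceil\log k\rceil,\qquad g_j=560\,\lambda\,2^j,
\]
and let $J$ be the largest positive integer with $g_J\le k$, or $J=0$ if there
is none.

\begin{theorem}\label{thm:hubs}
In $m\,n^{O(\log^2k/k)}\log(2W)$ expected time one can compute an undirected
weighted graph $H$ on $X$, and sets $A_1,\ldots,A_J\subseteq X$ with
$\E|A_j|=n^{1-2g_j/k}$, with the following properties. Every edge $\{u,v\}$ of
$H$ has weight at least $\rho(u,v)$, and for every two distinct $u,v\in X$,
\begin{enumerate}
\item either $H$ has an edge $\{u,v\}$ of weight exactly $\rho(u,v)$,
\item or, for some $j$ and some $a\in A_j$, $H$ has edges $\{a,u\}$ and
$\{a,v\}$ of weight at most $g_j\,\rho(u,v)/14$.
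\end{enumerate}
(Every vertex of $H$ carries a loop of weight $0$, so $a$ may be $u$ or $v$.)
\end{theorem}
The graph $H$ is built by Algorithm~\ref{alg:hierarchy}
(Section~\ref{sec:hierarchy}). In words, a pair is either measured exactly or
served by a hub, and the less accurate the hubs of a given kind are, the fewer
of them there are. We give two applications.

\subsubsection*{Roundtrip distance oracles.}
A roundtrip distance oracle with \emph{stretch} $t$ is a data structure that,
given $u$ and $v$, returns a number between $\rho(u,v)$ and $t\rho(u,v)$.
Applied to the distance matrix of $\rho$, the construction of Thorup and
Zwick~\cite{TZ05} has stretch $2k-1$, size $O(kn^{1+1/k})$ and query time
$O(k)$. Undirected graphs are a special case, so under the girth conjecture of
Erd\H{o}s the exponent of the size is optimal for this stretch. For $k=2$,
Chechik and Lifshitz~\cite{CL26a} recently reached stretch $3$ and size
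$O(n^{3/2})$ in $\widetilde O(m\sqrt n)$ time, with $O(\log n)$ query time.%
\footnote{A companion paper~\cite{CL26b} approaches oracles, routing schemes and
spanners through tree covers. We have not checked its bounds against ours.}

\subsubsection*{Roundtrip emulators.}
A roundtrip emulator with stretch $t$ is a weighted directed graph on $X$ that
shortens no one-way distance of $G$ and stretches roundtrip distances by a
factor of at most $t$. It is a \emph{spanner} if it is a subgraph of $G$.
Roditty, Thorup and Zwick~\cite{RTZ08} obtained stretch $2k+\varepsilon$ with
$\widetilde O(n^{1+1/k})$ edges. Cen, Duan and Gu~\cite{CDG20} improved the
stretch to $2k-1$, with an $\widetilde O(mn)$ time algorithm. Faster algorithms
for general $k$ lose in the stretch. With the same number of edges, Pachocki
et~al.~\cite{PRSTV18} achieve $O(k\log n)$ in $\widetilde O(mn^{1/k})$ time, and
Chechik, Liu, Rotem and Sidford~\cite{CLRS20} achieve $O(k\log k)$ in
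$\widetilde O(m^{1+1/k})$ time. Harbuzova, Jin, Vassilevska Williams and
Xu~\cite{HJVX24} built an optimal emulator for $k=2$ in $\widetilde O(m\sqrt n)$
time, and left open whether optimal emulators can be built in
$\widetilde O(mn^{1/k})$ time for larger $k$.

\medskip

For $k\ge3$ we know of no published construction, of an oracle or of an
emulator, that attains the optimal trade-off in $O(mn^{1-\Omega(1)})$ time on
sparse graphs. We show that the overhead over linear time can be reduced from
$n$ to $n^{k^{-1+o(1)}}$, with no loss in stretch, size or query time.

\begin{theorem}\label{thm:oracle}
A roundtrip distance oracle for $G$ with stretch $2k-1$, expected size
$O(kn^{1+1/k})$ and query time $O(k)$ can be constructed in
$m\,n^{O(\log^2k/k)}\log(2W)$ expected time.
\end{theorem}

\begin{theorem}\label{thm:emulator}
A roundtrip emulator of $G$ with stretch $2k-1$ and $O(kn^{1+1/k})$ edges in
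expectation can be constructed within the same time bound.
\end{theorem}

In both theorems the stretch is guaranteed for every outcome of the random
choices.

We remark that the single cover of Section~\ref{sec:cover} is a version of the
construction in~\cite{CLRS20}. It combines their similarity test with Seymour's
rule for growing balls~\cite{Seymour95}. We prove it in the form that we need,
in which the overhead depends only on the subgraph being covered. The new parts
are the pruned hierarchy and the way its hubs are stored. The latter borrows
from Wulff-Nilsen~\cite{WN12} the use of sampled pivots to turn density into
savings, and from P\v{a}tra\c{s}cu, Roditty and Thorup~\cite{PRT12} the use of a
table indexed by pairs of pivots.

\subsection*{What remains open}
We do not reach the time bound $\widetilde O(mn^{1/k})$: our exponent is larger
by a factor of $O(\log^2k)$. Removing that factor entirely would require
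progress on a second problem. The girth of $G$ is the minimum of $\rho(u,v)$
over the edges $(u,v)$, so $m$ queries approximate it within $2k-1$, and the
best time we know for an $O(k)$-approximation of the girth is
$m\,n^{O(\log k/k)}$~\cite{CLRS20,DV20}. Our exponent is within $O(\log k)$ of
this one. The constants in our exponent are large, so the result gives nothing
for small $k$. Finally, our emulator is not a subgraph of $G$.

\subsection*{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and quotes the results we use.
Section~\ref{sec:cover} constructs a single cover. The hierarchy of covers, and
with it Theorem~\ref{thm:hubs}, is the subject of Section~\ref{sec:hierarchy}.
Theorems~\ref{thm:oracle} and~\ref{thm:emulator} are proved in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

We work on a unit-cost RAM whose words can hold real numbers. We assume that $G$
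has no loops or parallel edges. Strong connectivity costs no generality, since
the strongly connected components can be treated separately.

For $Y\subseteq X$, let $d_Y$ and $\rho_Y$ be the one-way and roundtrip
distances in the induced subgraph $G[Y]$. They may be infinite. The
\emph{volume} $\vol(Y)$ is the number of vertices plus the number of edges of
$G[Y]$, so
\[
|Y|\le\vol(Y)\le|Y|^2 .
\]
The \emph{diameter} $\diam(Y)=\max_{u,v\in Y}d(u,v)$ is measured in $G$.

An \emph{$R$-cycle} is a closed walk of length at most $R$, not necessarily
simple. Two vertices lie on a common $R$-cycle of $G[Y]$ if and only if their
$\rho_Y$-distance is at most $R$.

\begin{definition}
An \emph{$R$-cover} of $Y$ is a family of subsets of $Y$, called
\emph{clusters}, such that the vertex set of every $R$-cycle of $G[Y]$ is
contained in some cluster.
\end{definition}

Since $2\le k\le\log n$, we have
\begin{equation}\label{eq:absorb}
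2\le n^{1/k}\qquad\text{and}\qquad k\le\log n\le n^{2\lambda/k}.
\end{equation}
To see the last inequality, write $\log n=ky$ with $y\ge1$, and note that
$\log k+\log y\le\lambda+2(y-1)\le2\lambda y$. Thus constants and fixed powers
of $\log n$ are absorbed in $n^{O(\lambda/k)}$.

We use three known results about an undirected, positively weighted, connected
graph $H$ with $n$ vertices and $m_H$ edges.

\begin{lemma}[{\cite[Section~3]{MS09}}]\label{lem:MS}
Run Dijkstra's algorithm from every vertex of $H$, in a uniformly random order,
without resetting the distance labels between the runs. After the $i$-th run,
the label of each vertex is its distance from the set of the first $i$ vertices.
The total expected time is $O(m_H\log n+n\log^2n)$.
\end{lemma}

\begin{lemma}[\cite{TZ05}]\label{lem:TZ}
A distance oracle for $H$ with stretch $2k-1$, size $O(kn^{1+1/k})$ and query
time $O(k)$ can be built in $O(km_Hn^{1/k})$ expected time.
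\end{lemma}

\begin{lemma}[\cite{BS07}]\label{lem:BS}
A subgraph of $H$ with $O(kn^{1+1/k})$ edges that stretches distances by a
factor of at most $2k-1$ can be found in $O(km_H)$ expected time.
\end{lemma}

\section{Fast roundtrip covers}\label{sec:cover}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:cover}
Let $\emptyset\ne Y\subseteq X$, $N=\vol(Y)$ and $R>0$, and let $q\le k$ be a
positive integer. Given $G[Y]$, one can compute an $R$-cover of $Y$, together
with the subgraphs induced by its clusters, in which every cluster has diameter
at most $10\lambda qR$. The total volume of the clusters is always
$O(N^{1+2/q}\log^5n)$, and the expected running time satisfies the same bound.
\end{lemma}

The parameters
\[
\theta=\lceil2N^{1/q}\rceil,\qquad K=\lambda q,\qquad
t=\lceil2\theta\ln(2\theta n)\rceil=O(N^{1/q}\log n)
\]
stay fixed during a recursion on subsets $Q\subseteq Y$. In the call on $Q$ we
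write $M=\vol(Q)$, and we give $u\in Q$ the \emph{mass} $\mu(u)$ equal to one
plus its out-degree in $G[Q]$. Thus $\mu(Q)=M$, and $\vol(B)\le\mu(B)$ for every
$B\subseteq Q$.

The call first draws $t$ random centers $s_1,\ldots,s_t$ and searches the whole
of $G[Q]$ from each of them. The vertices that are close to a center are covered
at once. The remaining vertices form a set $U$, which is carved into balls. The
search for a ball is pruned by the distances that the centers have recorded.
Precisely, for $v\in U$ and an integer $h\ge0$, let $B_h$ be the set of vertices
that can be reached from $v$ by a path in $G[U]$ of length at most $hR$, all of
whose vertices $u$ satisfy
\begin{equation}\label{eq:test}
d_Q(u,s_i)\le d_Q(v,s_i)+hR\qquad\text{for }i=1,\ldots,t .
\end{equation}
Clearly $v\in B_0\subseteq B_1\subseteq\cdots$. Algorithm~\ref{alg:carve} gives
the details, and the cover is the output of $\textsc{Carve}(Y)$.

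\begin{algorithm}[ht]
\caption{$\textsc{Carve}(Q)$}\label{alg:carve}
\begin{algorithmic}[1]
\REQUIRE The graph $G[Q]$
\ENSURE An $R$-cover of $Q$
\STATE Draw $s_1,\ldots,s_t\in Q$ independently from the distribution $\mu/M$\label{ln:draw}
\STATE Compute $d_Q(s_i,\cdot)$ and $d_Q(\cdot,s_i)$ for every $i$
\STATE $U:=\{u\in Q:\ \rho_Q(u,s_i)>4KR\text{ for every }i\}$;\quad $\mathcal B:=\emptyset$
\WHILE{$U\ne\emptyset$}
\STATE Pick any $v\in U$
\FOR{$h=0,1,2,\ldots$}\label{ln:grow}
\STATE Compute $B_h$ and $B_{h+1}$
\IF{$\mu(B_{h+1})>M/\theta$}
\STATE Restart from line~\ref{ln:draw}
\ENDIF
\IF{$\mu(B_{h+1})^{1+1/q}\le\mu(B_h)\,M^{1/q}$}\label{ln:stop}
\STATE Leave the \textbf{for} loop
\ENDIF
\ENDFOR
\STATE Add $B_{h+1}$ to $\mathcal B$;\quad $U:=U\setminus B_h$
\ENDWHILE
\STATE Output $C_i:=\{u\in Q:\ \rho_Q(u,s_i)\le(4K+1)R\}$ for every $i$
\STATE Call $\textsc{Carve}(B)$ for every $B\in\mathcal B$
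\end{algorithmic}
\end{algorithm}

The next lemma is the counterpart of the bound $1/i$ in~\cite{MS09}. It says
that $i$ random centers confine a later search to an $O(1/i)$ fraction of the
graph.

\begin{lemma}\label{lem:confine}
Fix $v\in Q$. Let $D_i$ be the set of $u\in Q$ with $d_Q(v,u)\le KR$ such that
every $s\in\{s_1,\ldots,s_i\}$ satisfies
\[
\rho_Q(u,s)>4KR,\qquad\text{and}\qquad d_Q(v,s)\le KR\ \Longrightarrow\ d_Q(u,s)\le2KR .
\]
Then $\E\,\mu(D_i)\le2M/(i+2)$, and $\Pr[\mu(D_t)>M/\theta]\le1/(2n)$.
\end{lemma}
\begin{proof}
Say that $s$ \emph{removes} $u$ if $\rho_Q(u,s)\le4KR$ or $d_Q(u,s)>2KR$. If
$s_i\in D_{i-1}$ and $s_i$ removes $u$, then $u\notin D_i$, because
$d_Q(v,s_i)\le KR$. Every vertex removes itself. Of any two vertices, at least
one removes the other: if neither of the two one-way distances exceeds $2KR$,
then their sum is at most $4KR$. Hence
\[
\sum_{\substack{s,u\in D_{i-1}\\ s\text{ removes }u}}\mu(s)\mu(u)\ \ge\ \tfrac12\,\mu(D_{i-1})^2 .
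\]
Writing $x_i=\mu(D_i)/M$, we conclude that
\begin{equation}\label{eq:drift}
\E[x_i\mid s_1,\ldots,s_{i-1}]\le x_{i-1}(1-x_{i-1}/2).
\end{equation}
The function $x(1-x/2)$ is concave and increasing on $[0,1]$. So
$\E x_{i-1}\le2/(i+1)$ implies $\E x_i\le2i/(i+1)^2\le2/(i+2)$, and the first
claim follows by induction from $x_0\le1$.

For the second claim, let $x_i'=x_i$ if $x_i>1/\theta$, and $x_i'=0$ otherwise.
The sequence $(x_i)$ is non-increasing, so~\eqref{eq:drift} gives
$\E x_i'\le(1-\frac1{2\theta})\,\E x_{i-1}'$. Therefore
$\Pr[x_t>1/\theta]\le\theta\,\E x_t'\le\theta e^{-t/(2\theta)}\le1/(2n)$.
\end{proof}

We call an execution of the algorithm from line~\ref{ln:draw} until a restart,
or until the end of the \textbf{while} loop, an \emph{attempt}.

\begin{lemma}\label{lem:attempt}
The loop on line~\ref{ln:grow} never reaches $h=K$. An attempt ends in a restart
with probability at most $1/2$.
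\end{lemma}
\begin{proof}
Let $y_h=\log(M/\mu(B_h))$. The condition on line~\ref{ln:stop} is equivalent to
$y_h\le(1+1/q)y_{h+1}$. Suppose that the loop passes $h=0,\ldots,K-1$ without
stopping or restarting. Then $y_K\ge\log\theta$, and
\[
y_0>(1+1/q)^{\lambda q}\,y_K\ge2^\lambda\log\theta\ge q\log\theta>\log N .
\]
This is impossible, since $y_0\le\log M\le\log N$.

So only the balls $B_0,\ldots,B_K$ are ever computed. Each of them is contained
in the set $D_t$ that Lemma~\ref{lem:confine} associates with $v$. Indeed, a
vertex $u$ of such a ball has $d_Q(v,u)\le KR$. It satisfies the first condition
of that lemma because $u\in U$, and the second by~\eqref{eq:test}. By a union
bound over $v\in Q$, with probability at least $1/2$ all these sets $D_t$ have
mass at most $M/\theta$, and then there is no restart.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Every recursive call is on a set of volume at most $M/\theta$. Since
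$\theta^q>N$, the recursion has at most $q$ levels.

We first show, by induction on the volume, that $\textsc{Carve}(Q)$ outputs an
$R$-cover of $Q$. Let $Z$ be an $R$-cycle of $G[Q]$, and consider the last
attempt. If some vertex of $Z$ is within $\rho_Q$-distance $4KR$ of a center
$s_i$, then $Z\subseteq C_i$. Otherwise $Z$ lies in the initial set $U$.
Consider the first time that the deleted set $B_h$ contains a vertex $u$ of $Z$.
Just before the deletion, $Z\subseteq U$. Any $y\in Z$ is reached from $v$ by
taking the path that witnesses $u\in B_h$ and continuing along $Z$, at a total
length of at most $(h+1)R$. Every vertex $y'$ of $Z$ satisfies
\[
d_Q(y',s_i)\le R+d_Q(u,s_i)\le d_Q(v,s_i)+(h+1)R\qquad\text{for all }i .
\]
Hence $Z\subseteq B_{h+1}$, and $Z$ is covered by the recursive call on
$B_{h+1}$.

For $u,u'\in C_i$ we have $d(u,u')\le d_Q(u,s_i)+d_Q(s_i,u')\le2(4K+1)R\le10KR$,
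which is the claimed bound on the diameter.

Next we bound the volume. The sets $B_h$ deleted in one attempt are disjoint, so
line~\ref{ln:stop} gives
\begin{equation}\label{eq:children}
\sum_{B\in\mathcal B}\mu(B)^{1+1/q}\le M^{1+1/q}.
\end{equation}
Consequently $\sum\vol(Q)^{1+1/q}$ is at most $N^{1+1/q}$ on each level of the
recursion, and at most $qN^{1+1/q}$ over all calls. A call outputs $t$ clusters
of volume at most $\vol(Q)$ each. So the total volume is at most $tqN^{1+1/q}$.

Finally we bound the time. The searches from the centers take $O(tM\log n)$
time. A ball $B_h$ is found by Dijkstra's algorithm, which scans only the
vertices of $B_h$ and checks~\eqref{eq:test} at the heads of their outgoing
edges. This takes $O(\mu(B_h)\,t\log n)$ time. By Lemma~\ref{lem:attempt}, the
iteration that adds $B$ to $\mathcal B$ therefore takes $O(K\mu(B)\,t\log n)$
time, and an iteration that ends in a restart takes $O(KMt\log n)$ time.
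By~\eqref{eq:children}, an attempt takes $O(KtM^{1+1/q}\log n)$ time, which also
suffices for building the induced subgraphs. A call makes at most two attempts
in expectation. The total expected time is thus $O(qKtN^{1+1/q}\log n)$, and
this is $O(N^{1+2/q}\log^5n)$ because $q,\lambda\le\log n$.
\end{proof}

\section{Hierarchical Covers}\label{sec:hierarchy}

Lemma~\ref{lem:cover} is cheap on the whole graph only when $q$ is large, and
then its clusters are inaccurate. However, its overhead is
$\vol(Y)^{2/q}$. We may therefore halve $q$ whenever we are sure to have halved
$\log\vol(Y)$ as well. The early centers of a random order provide exactly this
guarantee.

Give every vertex an independent uniform \emph{rank} in $[0,1]$. For
$1\le j\le J$ let
\[
p_j=n^{-2g_j/k},\qquad A_j=\{u\in X:\ \text{the rank of $u$ is at most }p_j\}.
\]
Then $A_J\subseteq\cdots\subseteq A_1$ and $\E|A_j|=n^{1-2g_j/k}$. We also set
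$p_{J+1}=0$ and $A_{J+1}=\emptyset$. By~\eqref{eq:absorb}, $p_{j+1}\le p_j/2$
for every $j$.

Every edge $\{u,v\}$ of $H$ will carry two \emph{one-way lengths}, one for each
direction, and its weight is their sum. Parallel edges are allowed.
Algorithm~\ref{alg:hierarchy} builds $H$.

\begin{algorithm}[ht]
\caption{Pruned hierarchy of covers}\label{alg:hierarchy}
\begin{algorithmic}[1]
\REQUIRE The graph $G$ and the integer $k$
\ENSURE The graph $H$ and the sets $A_1,\ldots,A_J$
\STATE Draw the ranks, and let $H$ consist of a loop of weight $0$ at every vertex
\FOR{$R=2,4,8,\ldots,2^{\lceil\log(2nW)\rceil}$}
\STATE $\Y_{J+1}:=\{X\}$
\FOR{$j=J$ down to $1$}
\STATE $\Y_j:=\emptyset$
\STATE Compute an $R$-cover of each $Y\in\Y_{j+1}$ by Lemma~\ref{lem:cover}, with $q=2^j$
\FORALL{clusters $C$ of these covers}
\IF{$C$ contains a vertex $a\in A_j$}
\STATE Fix one such $a$, and join it to each other $u\in C$ by an edge with both one-way lengths equal to $g_jR/56$\label{ln:star}
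\ELSE
\STATE Add $C$ to $\Y_j$
\ENDIF
\ENDFOR
\ENDFOR
\FORALL{$C\in\Y_1$ and all distinct $u,v\in C$ with $\rho_C(u,v)<\infty$}
\STATE Add the edge $\{u,v\}$ with one-way lengths $d_C(u,v)$ and $d_C(v,u)$\label{ln:exact}
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The one-way length from $u$ to $v$ of an edge $\{u,v\}$ of $H$ is at least
$d(u,v)$. Every two distinct vertices satisfy one of the two alternatives of
Theorem~\ref{thm:hubs}.
\end{lemma}
\begin{proof}
The first claim is clear for the edges added on line~\ref{ln:exact}. For those
added on line~\ref{ln:star}, it holds because
$\diam(C)\le10\lambda2^jR=g_jR/56$.

Let $u\ne v$, and let $Z$ be a closed walk of length $\rho(u,v)$ through $u$ and
$v$. Since $2\le\rho(u,v)\le2nW$, one of the scales satisfies
$\rho(u,v)\le R<2\rho(u,v)$. At this scale $Z$ is an $R$-cycle of $G[Y]$ for
every set $Y$ that contains its vertices. The only member of $\Y_{J+1}$ contains
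$Z$. If a member of $\Y_{j+1}$ contains $Z$, then so does some cluster $C$ of
its cover. Either $C$ joins $\Y_j$, or line~\ref{ln:star} is applied to it. In
the latter case $u$ and $v$ are joined to a vertex $a\in A_j$ by edges of weight
at most $g_jR/28<g_j\rho(u,v)/14$. If this never happens, then $Z$ is contained
in some $C\in\Y_1$, and line~\ref{ln:exact} adds an edge of weight
$\rho_C(u,v)=\rho(u,v)$.
\end{proof}

To bound the running time, fix $R$ and let
\[
V_j=\sum_{Y\in\Y_{j+1}}\vol(Y)^{1+2/2^j},\qquad j=0,\ldots,J .
\]
By Lemma~\ref{lem:cover}, for $j\ge1$ the clusters computed at level $j$ have
total volume $O(V_j\log^5n)$. The next lemma shows that the exponent of the
overhead is the same at all levels.

\begin{lemma}\label{lem:level}
For $1\le j\le J$ we have $\E V_{j-1}\le n^{O(\lambda/k)}\,\E V_j$.
\end{lemma}
\begin{proof}
Condition on the sets $A_{j+1},\ldots,A_J$, and on the random choices made
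inside the covers at levels $J,\ldots,j$. This determines $V_j$ and the clusters
computed at level $j$. These clusters are subsets of members of $\Y_{j+1}$, so
they are disjoint from $A_{j+1}$. Under the conditioning, the vertices outside
$A_{j+1}$ belong to $A_j$ independently, each with probability
$(p_j-p_{j+1})/(1-p_{j+1})\ge p_j/2$. So a cluster $C$ joins $\Y_j$ with
probability at most $e^{-p_j|C|/2}$.

If it does, it contributes $\vol(C)^{1+4/2^j}\le\vol(C)\,|C|^\alpha$ to
$V_{j-1}$, where $\alpha=8/2^j\le4$. Now
\[
\max_{x>0}\ x^\alpha e^{-p_jx/2}=\Bigl(\frac{2\alpha}{e\,p_j}\Bigr)^{\alpha}
\le81\,p_j^{-\alpha}=81\,n^{8960\lambda/k}.
\]
Summing over the clusters, the conditional expectation of $V_{j-1}$ is
$O(n^{8960\lambda/k}\,V_j\log^5n)$. The claim follows from~\eqref{eq:absorb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
The properties of $H$ are given by Lemma~\ref{lem:correct}. By the choice of $J$
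we have $g_{J+1}>k$, that is, $2^J>k/(1120\lambda)$. Since $n\le m$ and
$\vol(X)\le n^2$,
\[
V_J=\vol(X)^{1+2/2^J}\le2m\,n^{4/2^J}\le m\,n^{O(\lambda/k)}.
\]
There are $J\le\lambda$ levels, so Lemma~\ref{lem:level} gives
$\E V_j\le m\,n^{O(\lambda^2/k)}$ for all $0\le j\le J$.

Level $j\ge1$ takes $O(\E V_j\cdot\log^5n)$ expected time, including
line~\ref{ln:star}. The distances needed on line~\ref{ln:exact} are found by
running Dijkstra's algorithm from every vertex of every $C\in\Y_1$, in
$O(V_0\log n)$ total time. Summing over the levels and over the $O(\log(nW))$
scales, and using~\eqref{eq:absorb}, the expected running time is
$m\,n^{O(\lambda^2/k)}\log(2W)$. The expected number of edges of $H$ obeys the
same bound.
\end{proof}

\section{Applications}\label{sec:applications}

Let $H$ and $A_1,\ldots,A_J$ be given by Theorem~\ref{thm:hubs}. Denote by $m_H$
the number of edges of $H$, and by $d_H$ its shortest-path metric. The graph $H$
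is connected, and every walk from $u$ to $v$ in $H$ has weight at least
$\rho(u,v)$. Loops and all but the lightest of parallel edges are dropped when
we apply Lemmas~\ref{lem:MS}--\ref{lem:BS} to $H$.

An ordinary oracle for $H$ takes care of the pairs that are measured exactly. It
does not suffice for the pairs served by a hub, since its stretch would be
multiplied by the error of the hub. For those pairs we use the scarcity of the
hubs: a hub in $A_j$ can afford $n^{2g_j/k}$ words of storage.

\begin{lemma}\label{lem:table}
In $O(km_H+m_H\log n+n\log^2n)$ expected time one can build a data structure of
expected size $O(kn)$ that answers a query $(u,v)$ in $O(k)$ time. The answer is
either $\infty$ or the weight of a walk from $u$ to $v$ in $H$. It is at most
$k\rho(u,v)$ whenever $u,v$ satisfy the second alternative of
Theorem~\ref{thm:hubs}.
\end{lemma}
\begin{proof}
Draw new independent ranks. For $0\le i<k$ let $S_i$ be the set of vertices
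whose new rank is at most $n^{-i/k}$, and let $S_i=\emptyset$ for $i\ge k$. Let
$\delta_i(u)=d_H(u,S_i)$, which is $\infty$ when $S_i$ is empty, and let
$\pi_i(u)$ be a vertex of $S_i$ at this distance from $u$. Each $S_i$ is a
prefix of a random order. So one pass of the algorithm in Lemma~\ref{lem:MS}
finds all of these, if each vertex remembers the center that last improved its
label. We store $\delta_i(u)$ and $\pi_i(u)$ for all $u$ and all $i<k$.

For every $j$, every $a\in A_j$ and every multiple $i<k$ of $g_j$ (including
$i=0$), we form a list as follows. For each edge $\{a,u\}$ of $H$, of weight $w$
say, such that
\begin{equation}\label{eq:list}
w+\delta_i(u)<\delta_{i+g_j}(a),
\end{equation}
we put $\pi_i(u)$ on the list with the value $w+\delta_i(u)$. A vertex that
appears several times keeps its smallest value. Then, for every two vertices
$x,x'$ on the list, possibly equal, we offer the sum of their values to an entry
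$T[x,x']$ of a global table. An entry keeps the smallest offer, and absent
entries are read as $\infty$. The table is stored by perfect
hashing~\cite{FKS84}, and the lists are discarded.

The answer to the query $(u,v)$ is
\[
\min_{0\le i<k,\ S_i\ne\emptyset}\ \Bigl(\delta_i(u)+T[\pi_i(u),\pi_i(v)]+\delta_i(v)\Bigr).
\]
It is computed in $O(k)$ time, and if finite it is the weight of a walk in $H$.

We next bound the stretch. Suppose that $a\in A_j$ is joined to $u$ and to $v$
by edges of weight at most $\ell=g\rho(u,v)/14$, where $g=g_j$. Let $z\ge0$ be
the least integer with
\[
\delta_{(z+1)g}(a)>\delta_{zg}(a)+2\ell .
\]
It exists because $\delta_0(a)=0$ and $\delta_i(a)=\infty$ for $i\ge k$. Put
$i=zg$. By minimality $\delta_i(a)\le2z\ell$. In particular $\delta_i(a)$ is
finite, so $i<k$. We have $\delta_i(u)\le\delta_i(a)+\ell$, so for the edge
$\{a,u\}$ the left side of~\eqref{eq:list} is at most
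$\delta_i(a)+2\ell<\delta_{i+g}(a)$. The same holds for $v$. Thus $\pi_i(u)$ and
$\pi_i(v)$ are on a common list, each with value at most $\delta_i(a)+2\ell$,
and the answer is at most
\[
2(\delta_i(a)+\ell)+2(\delta_i(a)+2\ell)\le(8z+6)\,\ell\le\frac{14k}{g}\,\ell=k\rho(u,v).
\]
Here we used $z<k/g$ and $g\le k$.

It remains to bound the size and the time. Condition on $H$ and on the sets
$A_j$, which are independent of the new ranks. Fix $j$, $a$ and $i$, let
$g=g_j$, and let $L$ be the length of the corresponding list.
By~\eqref{eq:list}, the list contains only vertices of $S_i$ that are strictly
closer to $a$ than every vertex of $S_{i+g}$.
\begin{itemize}
\item If $i+g<k$, then given $S_i$, its vertices belong to $S_{i+g}$
independently with probability $n^{-g/k}$. Scanning them by distance from $a$
shows that $L$ is dominated by the number of failures before the first success
in such trials. Hence $\E L^2\le2n^{2g/k}$.
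\item If $i+g\ge k$, then $L\le|S_i|$, which is binomial with mean
$n^{1-i/k}\le n^{g/k}$. Again $\E L^2\le2n^{2g/k}$.
\end{itemize}
There are at most $2k/g_j$ values of $i$. So the expected number of offers to
the table is at most
\[
\sum_{j=1}^J\E|A_j|\cdot\frac{2k}{g_j}\cdot2n^{2g_j/k}=\sum_{j=1}^J\frac{4kn}{g_j}=O(kn).
\]
Each edge of $H$ is examined $O(\sum_jk/g_j)=O(k)$ times while the lists are
formed. Together with Lemma~\ref{lem:MS}, this gives the stated time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Build the oracle of Lemma~\ref{lem:TZ} for $H$, and the data structure of
Lemma~\ref{lem:table}. A query returns the smaller of their two answers. Both
answers are at least $d_H(u,v)\ge\rho(u,v)$. If $u,v$ satisfy the first
alternative of Theorem~\ref{thm:hubs}, then $d_H(u,v)=\rho(u,v)$, and the first
answer is at most $(2k-1)\rho(u,v)$. Otherwise the second answer is at most
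$k\rho(u,v)$.

The query time is $O(k)$, and the expected size is $O(kn^{1+1/k})$.
By~\eqref{eq:absorb}, the two constructions take $m_H\,n^{O(\lambda/k)}$ expected
time, and $\E\,m_H$ was bounded in the proof of Theorem~\ref{thm:hubs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emulator}]
A walk from $x$ to $y$ in $H$ has two one-way lengths, obtained by adding those
of its edges in each of the two directions. Their sum is the weight of the walk.
By Lemma~\ref{lem:correct} they are at least $d(x,y)$ and $d(y,x)$,
respectively. Every finite number $\delta_i(u)$ or $T[x,x']$ stored in
Lemma~\ref{lem:table} is the weight of a walk, and the one-way lengths of this
walk can be carried through the computation at constant overhead.

Take these walks, together with the edges of a subgraph of $H$ given by
Lemma~\ref{lem:BS}. For each of them, join its endpoints by two opposite arcs
whose weights are its one-way lengths. The resulting directed graph has
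$O(kn^{1+1/k})$ arcs in expectation, and it shortens no distance of $G$.

A pair that satisfies the first alternative of Theorem~\ref{thm:hubs} is joined
in the subgraph by a path of weight at most $(2k-1)\rho(u,v)$. A pair that
satisfies the second is joined by three of the stored walks, of total weight at
most $k\rho(u,v)$. In both cases, following the corresponding arcs forward and
then backward gives a closed walk through $u$ and $v$ whose length equals that
weight. The running time is bounded as in the proof of
Theorem~\ref{thm:oracle}.
\end{proof}

\end{document}
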